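\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sp}{\mathbb S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Spherical obstacles and the second eigenvalue]{A short proof that a centered spherical obstacle maximizes the second Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Soufi and Kiwan proved that the second Dirichlet eigenvalue of a ball with a spherical hole of given radius is largest exactly when the hole is centered. We obtain this theorem, with its equality case, from a single trial function. We cut the radial profile of an eigenfunction of the concentric shell at its maximum, move the inner piece with the hole, and take the minimum of the two pieces.

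The proof works in $\R^n$, in the sphere $\Sp^n$ and in the hyperbolic space $\Hyp^n$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s1}

For a bounded domain $\Omega\subset\R^n$, $n\ge2$, let
$$\lambda_1(\Omega)<\lambda_2(\Omega)\le\lambda_3(\Omega)\le\cdots$$
be the eigenvalues, counted with multiplicity, of the problem
$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.$$
Fix $R_1>R_0>0$, and write $B(C,R)$ for the open ball of center $C$ and radius $R$. We consider the domains
$$\Omega(C)=B(O,R_1)\setminus\bar B(C,R_0),\qquad |C|<R_1-R_0,$$
where $O$ is the origin.

The first eigenvalue of $\Omega(C)$ is largest for the shell $\Omega(O)$. This is due to Hersch \cite{H} in the plane, and to Harrell, Kr\"oger and Kurata \cite{HKK} and Kesavan \cite{K} in all dimensions. The purpose of this note is to give a short proof of the analogous result for the second eigenvalue.

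\begin{theorem}[El Soufi and Kiwan \cite{EK}]\label{main}
For $|C|<R_1-R_0$ one has
$$\lambda_2(\Omega(C))\le\lambda_2(\Omega(O)),$$
and the inequality is strict unless $C=O$.
\end{theorem}

The proof in \cite{EK} bounds $\lambda_2(\Omega(C))$ by the lowest eigenvalue among functions that are odd across a hyperplane through $O$ and $C$. That eigenvalue is differentiated with respect to $C$ by Hadamard's formula. The sign of the derivative is then found by comparing the eigenfunction with its reflection in a second hyperplane and applying Hopf's boundary lemma. Djitte and Jarohs \cite{DJ} follow the same scheme for the fractional Laplacian. One can avoid the differentiation by applying to half-domains the strict polarization inequality of Anoop and Ashok Kumar \cite{AK}, whose equality case rests on a strong comparison principle. Both routes analyze an unknown eigenfunction of the eccentric domain.

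We keep from \cite{EK} the use of odd functions, and replace that analysis by an explicit trial function. Its energy is computed exactly from the invariance of an integral under translation, and the strict inequality is read off from the result. No domain derivative, comparison principle or separate study of the equality case is involved. From spectral theory we use only the variational principle and the positivity and simplicity of the first eigenfunction.

The same function serves in constant curvature, and gives the second theorem of \cite{EK}. As there, radii in $\Sp^n$ are less than $\pi$.

\begin{theorem}[El Soufi and Kiwan \cite{EK}]\label{forms}
Let $B_0$ and $B_1$ be geodesic balls of prescribed radii in $\Sp^n$ or $\Hyp^n$, with $\bar B_0\subset B_1$. Then $\lambda_2(B_1\setminus\bar B_0)$ is maximal if and only if the two balls have the same center.
\end{theorem}

For the first eigenvalue in these spaces, see Anisa and Aithal \cite{AA}.

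Several ingredients of our construction are classical. Transplanting a radial profile along the distance to a boundary component, and continuing it by a constant, belongs to the method of interior parallels of Payne and Weinberger \cite{PW} and Hersch \cite{H}. The closest construction we know is that of Gavitone and Piscitelli \cite{GP}, who use the distances to both boundary components for a first Robin--Dirichlet eigenvalue. Anoop, Bobkov, Ghosh and Pochinka \cite{ABGP} observe that the function of \cite{GP} may be discontinuous, and argue instead with gradient flows. Here the two pieces are joined by taking their minimum, which is always Lipschitz. The identity \eqref{minmax} that controls this minimum is standard, and it also underlies polarization.

\section{An odd trial function and proof of Theorem \ref{main}}\label{s2}

After a rotation, $C$ lies on the $x_1$-axis. Let $\mu>0$ be the first eigenvalue of the Sturm--Liouville problem
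\begin{equation}\label{sl}
-(r^{n+1}g')'=\mu\,r^{n+1}g,\qquad g(R_0)=g(R_1)=0,
\end{equation}
and let $g$ be its eigenfunction, positive in $(R_0,R_1)$ and with maximum $1$. Since $r^{n+1}g'$ is strictly decreasing, the maximum is attained at a single point $\rho$. We extend $g$ by zero outside $[R_0,R_1]$ and put $G(x)=g(|x|)$. In $\Omega(O)$, with $r=|x|$,
\begin{equation}\label{eig}
\Delta(x_nG)=x_n\Big(g''+\frac{n+1}{r}g'\Big)=-\mu\,x_nG,
\end{equation}
so $x_nG$ is a Dirichlet eigenfunction of the shell.

It is known that $\mu=\lambda_2(\Omega(O))$; see \cite{EK,L}. We prove the half of this statement that we need. The idea of differentiating a radial eigenfunction is taken from \cite{EK}.

\begin{lemma}\label{shell}
$\mu\le\lambda_2(\Omega(O))$.
\end{lemma}

\begin{proof}
The function $x_nG$ is a positive Dirichlet eigenfunction of the half-shell $A=\Omega(O)\cap\{x_n>0\}$, so $\mu=\lambda_1(A)$. By domain monotonicity, it suffices to show that $\lambda_2(\Omega(O))$ is a Dirichlet eigenvalue of $A$ or of a subdomain of $A$. Let $v$ be a second eigenfunction of $\Omega(O)$.

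If $v$ is not radial, it takes different values at two points of equal norm. These points are exchanged by the reflection $S$ in a hyperplane through $O$, which we may take to be $\{x_n=0\}$ after rotating $v$. Then $v-v\circ S$ is the required eigenfunction on $A$.

If $v=f(|x|)$, then $f$ has a zero $r_0\in(R_0,R_1)$, because $v$ is orthogonal to the first eigenfunction. By Rolle's theorem, $f'$ vanishes at some $r_1\in(R_0,r_0)$ and $r_2\in(r_0,R_1)$. Also $f'(r_0)\neq0$, by uniqueness for the radial equation. Hence $\partial_nv=f'(|x|)\,x_n/|x|$ is the required eigenfunction on $A\cap\{r_1<|x|<r_2\}$.
\end{proof}

We now cut $g$ at $\rho$ and center the inner piece at $C$. Set
\begin{equation}\label{pieces}
P_C(x)=g\big(\min\{|x-C|,\rho\}\big),\qquad Q(x)=g\big(\max\{|x|,\rho\}\big),
\end{equation}
$$w=\min\{P_C,Q\},\qquad W=\max\{P_C,Q\}.$$
These functions are Lipschitz, even in $x_n$, and take values in $[0,1]$. Since $P_C=0$ on $\bar B(C,R_0)$ and $Q=0$ outside $B(O,R_1)$, the function $w$ vanishes outside $\Omega(C)$. Note that
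\begin{equation}\label{centered}
\min\{P_O,Q\}=G,\qquad\max\{P_O,Q\}=1.
\end{equation}

\begin{proposition}\label{trial}
If $C\ne O$, the function $u=x_nw\in H^1_0(\Omega(C))$ satisfies
$$\int|\nabla u|^2<\mu\int u^2.$$
\end{proposition}

\begin{proof}
Fix a ball $D$ containing $\bar B(O,R_1)$ and $\bar B(C,\rho)$. For Lipschitz $\varphi$, put
$$E(\varphi)=\int_D x_n^2\big(|\nabla\varphi|^2-\mu\varphi^2\big).$$
If $\varphi$ has compact support in $D$, integrating $|\nabla(x_n\varphi)|^2=x_n^2|\nabla\varphi|^2+\partial_n(x_n\varphi^2)$ gives
\begin{equation}\label{weight}
E(\varphi)=\int|\nabla(x_n\varphi)|^2-\mu\int(x_n\varphi)^2.
\end{equation}
Thus $E(G)=0$ by \eqref{eig}, and we must show that $E(w)<0$.

For any two Lipschitz functions,
\begin{equation}\label{minmax}
E(\min\{\varphi,\psi\})+E(\max\{\varphi,\psi\})=E(\varphi)+E(\psi).
\end{equation}
Indeed, the integrands on the two sides agree on the open set $\{\varphi\ne\psi\}$, and all four gradients agree almost everywhere on $\{\varphi=\psi\}$. Moreover $E(P_C)=E(P_O)$, because
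$$E(P_C)-E(1)=\int_{B(C,\rho)}x_n^2\big(|\nabla P_C|^2+\mu(1-P_C^2)\big)$$
and translation by $C$ does not change $x_n$. Using \eqref{minmax} twice, and then \eqref{centered}, we get
$$E(w)+E(W)=E(P_C)+E(Q)=E(P_O)+E(Q)=E(G)+E(1)=E(1).$$
Therefore
$$E(w)=-\int_Dx_n^2\big(|\nabla W|^2+\mu(1-W^2)\big).$$
This is negative, since $0\le W\le1$ everywhere and $W<1$ on the nonempty open set $B(C,\rho)\setminus\bar B(O,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\neq O$. The first eigenfunction of $\Omega(C)$ is positive and unique up to scaling, so it is even in $x_n$. It is therefore orthogonal to the odd function $u$, which is nonzero by Proposition \ref{trial}. The variational principle, Proposition \ref{trial} and Lemma \ref{shell} give
\[
\lambda_2(\Omega(C))\le\frac{\int|\nabla u|^2}{\int u^2}<\mu\le\lambda_2(\Omega(O)).\qedhere
\]
\end{proof}

\begin{remark}
If $x_n$ is replaced by $1$, and $r^{n+1}$ by $r^{n-1}$ in \eqref{sl}, the proof of Proposition \ref{trial} gives the classical inequality $\lambda_1(\Omega(C))<\lambda_1(\Omega(O))$. In both cases $\Omega(C)$ is compared directly with the shell. The monotonicity in $|C|$ of the lowest odd eigenvalue, which is an intermediate step in \cite{EK}, is neither used nor obtained.
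\end{remark}

\section{The spherical and hyperbolic cases}\label{s3}

Let $M$ be $\Sp^n$, with $\kappa=1$ and $a(r)=\sin r$, or $\Hyp^n$, with $\kappa=-1$ and $a(r)=\sinh r$. We view $M$ as the unit sphere or the upper unit hyperboloid in $\R^{n+1}$. In polar coordinates about $O=(1,0,\dots,0)$, its points are
$$(x_0,x_1,\dots,x_n)=(a'(r),a(r)\sigma),\qquad\sigma\in\Sp^{n-1},$$
and
$$\Delta=\partial_r^2+(n-1)\frac{a'}{a}\,\partial_r+\frac1{a^2}\Delta_{\Sp^{n-1}}.$$
Since $\Delta_{\Sp^{n-1}}\sigma_n=-(n-1)\sigma_n$, the coordinate $x_n=a(r)\sigma_n$ satisfies $\Delta x_n=-n\kappa x_n$.

We may assume that $B_1=B(O,R_1)$ and $B_0=B(C,R_0)$, where $C=(a'(t),a(t),0,\dots,0)$ and $0\le t<R_1-R_0$. We again write $\Omega(C)=B_1\setminus\bar B_0$. Define $\mu>0$, $g$ and $\rho$ as before, with $a(r)^{n+1}$ in place of $r^{n+1}$ in \eqref{sl}, and put $G=g(r)$ and $\Lambda=\mu+n\kappa$. In place of \eqref{eig} we have, in $\Omega(O)$,
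\begin{equation}\label{eig2}
\Delta(x_nG)=x_n\Big(g''+(n+1)\frac{a'}{a}g'-n\kappa g\Big)=-\Lambda\,x_nG.
\end{equation}

\begin{lemma}\label{shell2}
$\Lambda\le\lambda_2(\Omega(O))$.
\end{lemma}

\begin{proof}
By \eqref{eig2}, $\Lambda$ is the first eigenvalue of the half-shell. We repeat the proof of Lemma \ref{shell}, with rotations and reflections acting on $\sigma$, and with $f'(r)\sigma_n$ in place of $\partial_nv$. It remains to check that this function solves the eigenvalue equation with $\lambda=\lambda_2(\Omega(O))$. Differentiating $f''+(n-1)\frac{a'}{a}f'=-\lambda f$ and using $(a'/a)'=-1/a^2$, we find
$$f'''+(n-1)\frac{a'}{a}f''-\frac{n-1}{a^2}f'=-\lambda f',$$
which says that $\Delta(f'\sigma_n)=-\lambda f'\sigma_n$.
\end{proof}

Define $P_C$, $Q$, $w$ and $W$ as in \eqref{pieces}, using the geodesic distances to $C$ and $O$.

\begin{proposition}\label{trial2}
If $C\ne O$, the function $u=x_nw\in H_0^1(\Omega(C))$ satisfies
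$$\int|\nabla u|^2<\Lambda\int u^2.$$
\end{proposition}

\begin{proof}
Define $E$ by the same formula as before, with the Riemannian volume, taking $D=\Sp^n$ in the spherical case. We have
$$|\nabla(x_n\varphi)|^2=x_n^2|\nabla\varphi|^2+\langle\nabla x_n,\nabla(x_n\varphi^2)\rangle.$$
For $\varphi$ compactly supported in $D$, the last term integrates to $n\kappa\int x_n^2\varphi^2$. So \eqref{weight} becomes
$$E(\varphi)=\int|\nabla(x_n\varphi)|^2-\Lambda\int(x_n\varphi)^2,$$
and $E(G)=0$ by \eqref{eig2}. The rotation, or Lorentz boost, of the $(x_0,x_1)$-plane that sends $O$ to $C$ is an isometry of $M$ and does not change $x_n$. Hence $E(P_C)=E(P_O)$, and \eqref{minmax} and \eqref{centered} give, as before,
$$E(w)=-\int_Dx_n^2\big(|\nabla W|^2+\mu(1-W^2)\big).$$
Again $W<1$ on the open set $B(C,\rho)\setminus\bar B(O,\rho)$. This set contains the points of the geodesic ray from $O$ through $C$ whose distance to $O$ is slightly larger than $\max\{\rho,t\}$. Such points exist in $\Sp^n$ too, since $\max\{\rho,t\}<R_1<\pi$. Thus $E(w)<0$.
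\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
For $C\ne O$, the function $u$ is odd in $x_n$, hence orthogonal to the first eigenfunction of $\Omega(C)$. Proposition \ref{trial2} and Lemma \ref{shell2} give $\lambda_2(\Omega(C))<\Lambda\le\lambda_2(\Omega(O))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} M. H. C. Anisa and A. R. Aithal, \emph{On two functionals connected to the Laplacian in a class of doubly connected domains in space-forms}, Proc. Indian Acad. Sci. Math. Sci. \textbf{115} (2005), 93--102.

\bibitem{AK} T. V. Anoop and K. Ashok Kumar, \emph{Domain variations of the first eigenvalue via a strict Faber--Krahn type inequality}, Adv. Differential Equations \textbf{28} (2023), 537--568.

\bibitem{ABGP} T. V. Anoop, V. Bobkov, M. Ghosh and O. Pochinka, \emph{On the Hersch--Weinberger inequality in higher dimensions}, arXiv:2605.25182.

\bibitem{DJ} S. M. Djitte and S. Jarohs, \emph{Nonradiality of second fractional eigenfunctions of thin annuli}, arXiv:2201.04907.

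\bibitem{EK} A. El Soufi and R. Kiwan, \emph{Where to place a spherical obstacle so as to maximize the second Dirichlet eigenvalue}, Commun. Pure Appl. Anal. \textbf{7} (2008), 1193--1201; arXiv:0712.2033.

\bibitem{GP} N. Gavitone and G. Piscitelli, \emph{A sharp bound for the first Robin--Dirichlet eigenvalue}, arXiv:2404.06607.

\bibitem{HKK} E. M. Harrell, P. Kr\"oger and K. Kurata, \emph{On the placement of an obstacle or a well so as to optimize the fundamental eigenvalue}, SIAM J. Math. Anal. \textbf{33} (2001), 240--259.

\bibitem{H} J. Hersch, \emph{The method of interior parallels applied to polygonal or multiply connected membranes}, Pacific J. Math. \textbf{13} (1963), 1229--1238.

\bibitem{K} S. Kesavan, \emph{On two functionals connected to the Laplacian in a class of doubly connected domains}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{133} (2003), 617--624.

\bibitem{L} L. Li, \emph{On the second eigenvalue of the Laplacian in an annulus}, Illinois J. Math. \textbf{51} (2007), 913--925.

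\bibitem{PW} L. E. Payne and H. F. Weinberger, \emph{Some isoperimetric inequalities for membrane frequencies and torsional rigidity}, J. Math. Anal. Appl. \textbf{2} (1961), 210--216.

\end{thebibliography}

\end{document}
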